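\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Conic singularities of the $J$-flow on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the $J$-equation on a K\"ahler surface has no smooth solution, the $J$-flow converges to a current which is singular along curves of negative self-intersection. In the known examples with Calabi symmetry, the limit has cone angle $\pi$ along these curves. We estimate the limit, with no symmetry or curvature assumption, along an isolated smooth rational curve of self-intersection $-d$. For $d=1$ it always has cone angle $\pi$; this covers all K\"ahler classes on del Pezzo surfaces. For $d=2$ the same holds up to a logarithmic factor, whose exponent $1/2$ is optimal. For $d\ge3$ the limit lies between the cones of angles $2\pi(1-1/d)$ and $2\pi/d$, and both bounds are attained. The main tool is a sharp second order estimate for complex Monge-Amp\`ere equations whose density has an isolated pole.
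\end{abstract}
\maketitle

\section{Introduction}

The $J$-flow was introduced by Donaldson \cite{Do} as a moment map flow, and by Chen \cite{Ch1} in his work on the Mabuchi energy. On a compact K\"ahler surface $X$ with K\"ahler metrics $\omega$ and $\chi$, it is the equation
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=c-\frac{2\chi_\varphi\wedge\omega}{\chi_\varphi^2},\qquad
\chi_\varphi=\chi+dd^c\varphi>0,\qquad c=\frac{2[\chi]\cdot[\omega]}{[\chi]^2},
\end{equation}
where $dd^c=\sqrt{-1}\partial\bar\partial$. Solutions exist for all time \cite{Ch2}, and they converge smoothly exactly when $c[\chi]-[\omega]$ is a K\"ahler class \cite{W,SW}. In the remaining cases Donaldson expected singularities along curves of negative self-intersection.

Fang, Lai, Song and Weinkove \cite{FLSW} proved convergence away from such curves when $c[\chi]-[\omega]$ is semipositive, and Murakami \cite{Mu} proved weak convergence when it is nef. For arbitrary classes, Datar, Mete and Song \cite{DMS} constructed a candidate for the limit, as follows. There is a unique $\zeta\in(0,c]$ with $\operatorname{vol}(\zeta[\chi]-[\omega])=[\omega]^2$. Take the Zariski decomposition
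\[
\zeta[\chi]-[\omega]=\alpha+[N],
\]
with $\alpha$ nef and big and $N$ an effective real divisor. Let $Z$ be the union of the finitely many irreducible curves $E$ with $\alpha\cdot E=0$. It contains the support of $N$, and its intersection matrix is negative definite. By \cite{BEGZ,CT} there is a unique closed positive current $\eta\in\alpha$ whose non-pluripolar square satisfies
\begin{equation}\label{ma}
\eta^2=\omega^2.
\end{equation}
This current has minimal singularities and is a smooth K\"ahler metric on $X\setminus Z$. Put
\[
\chi_\infty=\zeta^{-1}(\omega+\eta),
\]
so that $2\chi_\infty\wedge\omega=\zeta\chi_\infty^2$ on $X\setminus Z$. Liu \cite{Liu} has recently shown that every solution of (\ref{flow}) satisfies $\chi_{\varphi(t)}\to\chi_\infty+\zeta^{-1}[N]$ as currents, and smoothly outside a proper analytic subset. See also Fang and Ma \cite{FM} for the semistable case in higher dimensions.

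These results locate the singularities of $\chi_\infty$ but do not describe them. A description has been available under Calabi symmetry, where (\ref{ma}) is an ordinary differential equation. There Fang and Lai \cite{FL} found that $\chi_\infty$ is a conic metric of angle $\pi$ on the blow-up of $\mathbb P^2$ at a point, and the same angle appears in \cite{DMS} for curves of any negative self-intersection. Question 4.2 of \cite{FLSW} asks whether the picture of \cite{FL} extends to general K\"ahler surfaces. We show that its conic part does extend along $(-1)$-curves, and fails in general along all other smooth rational curves.

Near a smooth curve $E=\{s=0\}$, with local coordinates $(s,w)$, write
\[
\omega_\beta=|s|^{2\beta-2}\sqrt{-1}\,ds\wedge d\bar s+\sqrt{-1}\,dw\wedge d\bar w,\qquad 0<\beta\le1 .
\]
We call a metric \emph{conic of angle $2\pi\beta$} along $E$ if it is locally uniformly equivalent to $\omega_\beta$. At a normal crossing the model is the product of two such one-dimensional cones.

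\begin{thm}[Main Theorem]\label{main}
Let $X$ be a compact K\"ahler surface with arbitrary K\"ahler metrics $\omega$ and $\chi$. Let $E$ be a connected component of $Z$ which is a smooth rational curve, with $E^2=-d$. Then there is a constant $C$ such that the following hold near $E$.
\begin{enumerate}
\item[(i)] If $d=1$, then $C^{-1}\omega_{1/2}\le\chi_\infty\le C\omega_{1/2}$. That is, $\chi_\infty$ is conic of angle $\pi$.
\item[(ii)] If $d=2$, then with $L=\log(1/|s|)$,
\[
C^{-1}(L\log L)^{-1/2}\,\omega_{1/2}\le\chi_\infty\le C(L\log L)^{1/2}\,\omega_{1/2}.
\]
\item[(iii)] If $d\ge3$, then $C^{-1}\omega_{1-1/d}\le\chi_\infty\le C\omega_{1/d}$.
\end{enumerate}
Moreover, if $d\ge2$, one can choose $\omega$ in its class so that $\chi_\infty$ is not conic along $E$, of any angle. For this choice:
\begin{enumerate}
\item[(ii$'$)] if $d=2$, then $\limsup_{s\to0}L^{-1/2}\tr_{\omega_{1/2}}\chi_\infty>0$;
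\item[(iii$'$)] if $d\ge3$, there is a point $p\in E$ such that $\chi_\infty$ is conic of angle $2\pi/d$ along $E\setminus\{p\}$, while its restriction to some disc through $p$ transverse to $E$ has cone angle $2\pi(1-1/d)$.
\end{enumerate}
\end{thm}

Since $Z$ depends only on the two classes, we obtain a numerical criterion.

\begin{cor}\label{crit}
Suppose that $Z$ is a simple normal crossing divisor with rational components. Then $\chi_\infty$ is conic along $Z$ for every K\"ahler metric in $[\omega]$ if and only if $Z$ is a disjoint union of $(-1)$-curves.

In particular, on a del Pezzo surface, for all $\omega$ and $\chi$, the limit of the $J$-flow is the sum of a K\"ahler metric with cone angle $\pi$ along a (possibly empty) disjoint union of $(-1)$-curves and a current of integration supported on them.
\end{cor}

The failure for $d\ge2$ already occurs arbitrarily close to the symmetric examples.

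\begin{cor}\label{hirz}
Let $X$ be the Hirzebruch surface $\mathbb F_d$ with $d\ge2$, and suppose that $Z\neq\emptyset$. Every $\omega$ with Calabi symmetry is a $C^\infty$ limit of K\"ahler metrics in its class for which $\chi_\infty$ is not conic of angle $\pi$.
\end{cor}

After contracting $E$, equation (\ref{ma}) becomes the case $n=2$, $\gamma=d/2$ of the following local problem. Write $B_r=\{|z|<r\}\subset\mathbb C^n$.

\begin{thm}\label{local}
Let $n\ge2$ and $\gamma>0$, and let $F$ be a smooth function on the blow-up of $B_1$ at the origin. Let $u$ be a bounded plurisubharmonic function on $B_1$ which is smooth on $B_1\setminus\{0\}$ and satisfies there
\begin{equation}\label{loc}
\det(u_{i\bar j})=f:=|z|^{2n(\gamma-1)}e^F .
\end{equation}
Then near the origin $\lambda=\sum_iu_{i\bar i}$ satisfies:
\begin{enumerate}
\item[(a)] if $\gamma<1$, then $\lambda\le C|z|^{2\gamma-2}$, and so $dd^cu$ is uniformly equivalent to the cone metric $dd^c|z|^{2\gamma}$;
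\item[(b)] if $\gamma=1$ and $n=2$, then $\lambda\le C(L\log L)^{1/2}$, where $L=\log(1/|z|)$;
\item[(c)] if $\gamma>1$, then $\lambda\le C$.
\end{enumerate}
\end{thm}

Part (a) also describes the simplest degeneration of Yau's theorem \cite{Y} in every dimension. Blow up a point of a compact K\"ahler $n$-fold, and prescribe a smooth volume form in the pull-back of a K\"ahler class. The solution is bounded, is smooth off the exceptional divisor \cite{BEGZ}, and satisfies (\ref{loc}) with $\gamma=1/n$. Hence the metric is uniformly equivalent to $dd^c|z|^{2/n}$.

Theorem \ref{local} is a complex counterpart of work of Daskalopoulos and Savin \cite{DS} on $\det D^2u=|x|^a$ in the real plane. They showed that solutions are asymptotically radial when $a<0$, and that the radial behavior is unstable when $a>0$. Our example for (iii$'$) is modeled on their non-radial solutions. In the complex setting, conic estimates are known when the Ricci curvature is controlled, as in \cite{GP,HS}. In (\ref{loc}) the Ricci form has the scale-invariant size $|z|^{-2}$ and no sign, and with the usual barriers the Aubin-Yau estimate \cite{A,Y} loses a power of $|z|$. We avoid this loss by adding to the Aubin-Yau test function a convex function of $\log(|V|^2_{dd^cu}/|z|^2\lambda)$, where $V$ is the radial holomorphic vector field. The norm of $V$ was used by Song and Weinkove \cite{SW2} for the K\"ahler-Ricci flow. Here the gain comes from the divergence of $V$, which is prescribed by the equation. Part (c) is a routine variant of known estimates for vanishing densities (compare \cite{Bl}).

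A formal computation, which we do not use, explains why $d=2$ is the threshold. The ansatz $u=|s|e^{v(w)/2}$ turns (\ref{ma}) into a mean field equation on $E$ with parameter $4\pi d$. For $d=2$ this is Nirenberg's problem, which is obstructed by the Kazdan-Warner identity \cite{KW}.

We prove Theorem \ref{local} in Section \ref{sect:est} and construct non-conic solutions in Section \ref{sect:ex}. The Main Theorem and its corollaries follow in Section \ref{sect:proof}. Curves of higher genus are not treated here, and we return to them in the last section. Throughout, $a\lesssim b$ means $a\le Cb$ for a uniform constant $C$, and $a\approx b$ means $a\lesssim b\lesssim a$.

\section{The Second Order Estimate}\label{sect:est}

In this section we prove Theorem \ref{local}. Let $V=\sum z_i\,\partial/\partial z_i$. In the coordinates $(z_1,z_2/z_1,\dots,z_n/z_1)$ on the blow-up, $V$ is $z_1\partial/\partial z_1$. Hence
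\begin{equation}\label{F}
|\nabla^kF|\lesssim|z|^{-k}\quad(k\le2),\qquad |VF|\lesssim|z|,\qquad |V\bar VF|\lesssim|z|^2 .
\end{equation}
Fix $r<1/2$ such that $|VF|\le\gamma/4$ on $B_r$.

We first regularize the equation. Let $\xi$ be a cut-off function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $0<\ve<r$ define
\[
\log f_\ve=\xi(|z|/\ve)\log f+\big(1-\xi(|z|/\ve)\big)\log\ve^{2n(\gamma-1)},\qquad
\rho=(|z|^2+\ve^2)e^{|z|^2}.
\]
Then $f_\ve$ is smooth and positive, $f_\ve=f$ for $|z|\ge\ve$, and $\rho\le1$ on $B_r$. Uniformly in $\ve$,
\begin{equation}\label{fe}
f_\ve\approx\rho^{n(\gamma-1)},\qquad|\nabla^2\log f_\ve|\lesssim\rho^{-1}.
\end{equation}
By \cite{CKNS} there is a smooth strictly plurisubharmonic $u_\ve$ on $\overline{B}_{2r}$ with Monge-Amp\`ere density $f_\ve$ and boundary values $u$. Since $u$ is bounded, its Monge-Amp\`ere measure has no mass at the origin. Also $f_\ve\to f$ in $L^p$ for some $p>1$. Ko\l odziej's estimate \cite{K} and the comparison principle therefore give $u_\ve\to u$ uniformly. On any fixed ball away from the origin, $u_\ve$ and the smooth function $u$ solve the same equation for small $\ve$. Savin's small perturbation theorem \cite{Sa} then gives $u_\ve\to u$ in $C^2_{\rm loc}(B_{2r}\setminus\{0\})$. It is thus enough to estimate $u_\ve$ on $B_r$, and we know that its Laplacian is uniformly bounded on $\partial B_r$.

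For the rest of this section $\eta=dd^cu_\ve$, with Euclidean eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. We write $\Delta=\eta^{i\bar j}\partial_i\partial_{\bar j}$ and $|\partial h|^2=\eta^{i\bar j}h_ih_{\bar j}$, and set
\[
\lambda=\sum_i\lambda_i,\qquad\tau=\sum_i\frac1{\lambda_i},\qquad b=|V|_\eta^2,\qquad\lambda_V=\frac b{|z|^2},\qquad H=\Delta\log\rho .
\]
At a given point, in unitary coordinates which diagonalize $\eta$, put
\[
R=\sum_i\sum_{j\ne k}\frac{|\partial_i\eta_{k\bar j}|^2}{\lambda_i\lambda_j},\qquad A=n+V\log f_\ve-V\log b .
\]

\begin{lem}\label{ineq}
On $B_r\setminus\{0\}$ we have
\begin{gather}
H\ge\tau,\qquad\rho H\ge(\lambda_V/f_\ve)^{1/(n-1)},\qquad\text{and}\quad\rho H\ge\tau/2\ \text{ if }|z|\le\ve;\label{H}\\
\Delta\log\lambda\ge\frac R\lambda-\frac{C}{\rho\lambda};\label{AY}\\
\Delta\log b\ge\frac{|A|^2}{(n-1)b}-C_0H,\label{V}
\end{gather}
with $C$ and $C_0$ independent of $\ve$. Inequality (\ref{AY}) also holds at the origin.
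\end{lem}

\begin{proof}
At $z=(|z|,0,\dots,0)$, the complex Hessian of $\log\rho$ is the identity plus the diagonal matrix with first entry $\ve^2(|z|^2+\ve^2)^{-2}$ and other entries $(|z|^2+\ve^2)^{-1}$. The matrix $(\eta^{i\bar j})_{i,j\ge2}$ has determinant $\eta_{1\bar1}/\det\eta=\lambda_V/f_\ve$. These facts and the arithmetic-geometric mean inequality give (\ref{H}).

Differentiating the equation twice gives
\[
\Delta\lambda=\sum_{i,j,k}\frac{|\partial_i\eta_{k\bar j}|^2}{\lambda_i\lambda_j}+\sum_k(\log f_\ve)_{k\bar k}.
\]
By Cauchy-Schwarz, the terms with $j=k$ add up to at least $|\partial\lambda|^2/\lambda$. With (\ref{fe}), this proves (\ref{AY}).

Since $V$ is holomorphic, $\Delta b=|\nabla V|^2-\operatorname{Ric}_\eta(V,\bar V)=|\nabla V|^2+V\bar V\log f_\ve$. Choose an $\eta$-unitary frame with $e_1=V/|V|_\eta$. Then $|\partial b|^2/b=\sum_i|\langle\nabla_{e_i}V,e_1\rangle|^2$, so
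\[
b\,\Delta\log b\ge\sum_{j\ge2}|\langle\nabla_{e_j}V,e_j\rangle|^2+V\bar V\log f_\ve .
\]
The trace of $\nabla V$ is $n+V\log f_\ve$, and $\langle\nabla_{e_1}V,e_1\rangle=V\log b$. Hence $\sum_{j\ge2}\langle\nabla_{e_j}V,e_j\rangle=A$. By (\ref{F}) and (\ref{fe}), $|V\bar V\log f_\ve|$ is $O(|z|^2)$ for $|z|\ge\ve$ and $O(|z|^2/\rho)$ for $|z|\le\ve$. Since $|z|^2/b\le\tau$, it is $O(bH)$ in both regions, by (\ref{H}). This proves (\ref{V}).
\end{proof}

Part (c) is immediate. Let $\delta=\min(1,\gamma-1)$. Since $\tau\ge f_\ve^{-1/n}$,
\[
\Delta(|z|^2+\ve^2)^\delta\ge\delta^2(|z|^2+\ve^2)^{\delta-1}\tau\gtrsim\rho^{\delta-\gamma}\ge\rho^{-1}.
\]
By (\ref{AY}), $\lambda\lesssim1$ at an interior maximum of $\log\lambda+(|z|^2+\ve^2)^\delta$, and hence everywhere on $B_r$.

For (a) and (b) we apply the maximum principle to
\[
Q=\log\lambda+\kappa\log\rho+\Phi(y),\qquad y=\log\frac b{\rho\lambda}\le0,\qquad\Phi(y)=\frac{\mu\kappa}\theta e^{\theta y},
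\]
where $\mu=1/(4+4C_0)$. In case (a) we take $\kappa=1-\gamma$ and $\theta=1/4$. In case (b) we take any $\kappa\in(0,\frac1{10}]$ and $\theta=1/\log(1/\kappa)$, and all constants will be independent of $\kappa$. In both cases
\[
1-\kappa\le\gamma,\qquad\theta<\tfrac12,\qquad0\le\Phi\le1,\qquad0\le\Phi'\le\mu\kappa,\qquad\Phi''=\theta\Phi' .
\]

The function $Q$ is continuous on $\overline B_r$. Near the origin $\Phi(y)$ is comparable to $|z|^{2\theta}$ (for fixed $\ve$ and $\kappa$) and the other terms are smooth, so the maximum is not at the origin. On $\partial B_r$ we have $Q\le C$. The next lemma deals with the remaining points.

\begin{lem}\label{max}
Suppose that $Q$ attains its maximum at $z\in B_r\setminus\{0\}$. If $|z|\le\ve$, then $\lambda^n\lesssim\kappa^{1-n}f_\ve$ at $z$. If $|z|>\ve$, then at $z$
\begin{equation}\label{key}
|z|^2R+\kappa\lambda\Big(\frac{\lambda_V}f\Big)^{1/(n-1)}+\theta\Phi'\lambda\Big(\frac1{\lambda_V}+|z|^2|\partial y|^2\Big)\lesssim1 .
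\end{equation}
\end{lem}

\begin{proof}
At $z$ we have
\[
0\ge\Delta Q=(1-\Phi')\Delta\log\lambda+(\kappa-\Phi')H+\Phi'\Delta\log b+\theta\Phi'|\partial y|^2 .
\]
Since $(1+C_0)\Phi'\le\kappa/4$, Lemma \ref{ineq} gives
\begin{equation}\label{pre}
\rho R+\kappa\lambda\rho H+\theta\Phi'\lambda\rho\Big(\frac{|A|^2}b+|\partial y|^2\Big)\lesssim1 .
\end{equation}
If $|z|\le\ve$, then $\kappa\lambda\tau\lesssim1$ by (\ref{H}). So $\lambda_i\gtrsim\kappa\lambda$ for all $i$, and $f_\ve\gtrsim\kappa^{n-1}\lambda^n$.

If $|z|>\ve$, then $\rho\approx|z|^2$ and $q:=V\log\rho$ lies in $[\frac12,\frac54]$. The condition $\partial Q=0$ reads
\begin{equation}\label{grad}
\partial\log\lambda=-\kappa\,\partial\log\rho-\Phi'\partial y,\qquad
\partial\log b=(1-\kappa)\,\partial\log\rho+(1-\Phi')\partial y .
\end{equation}
As $n+V\log f=n\gamma+VF$, the second identity gives
\[
|A+(1-\Phi')Vy|=|n\gamma+VF-(1-\kappa)q|\ge2\gamma-\tfrac14\gamma-\tfrac54\gamma=\tfrac12\gamma .
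\]
But $|Vy|^2\le b|\partial y|^2$. Therefore $|A|^2/b+|\partial y|^2\gtrsim1/b$, and (\ref{key}) follows from (\ref{pre}) and (\ref{H}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(a)]
Suppose that the maximum of $Q$ is at an interior point with $|z|>\ve$. Since $\Phi'\approx(\lambda_V/\lambda)^{1/4}$, the last term of (\ref{key}) gives $(\lambda/\lambda_V)^{3/4}\lesssim1$. Thus $\lambda_V\approx\lambda$, and the middle term gives $\lambda^n\lesssim f_\ve$. By Lemma \ref{max} the same bound holds if $|z|\le\ve$. As $f_\ve\approx\rho^{-n\kappa}$, we conclude that $Q\le C$. Hence $\lambda\lesssim\rho^{\gamma-1}$ on $B_r$, and we let $\ve\to0$. The lower bound for $dd^cu$ follows from (\ref{loc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(b)]
Now $n=2$ and $f_\ve\approx1$. Suppose first that the maximum of $Q$ is at an interior point with $|z|>\ve$. We claim that at this point
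\begin{equation}\label{claim}
\lambda_V+\frac1{\lambda_V}+|z|^2|\partial y|^2\ge\delta\lambda
\end{equation}
for some uniform $\delta>0$. Suppose not, and write $o(1)$ for quantities which tend to zero uniformly with $\delta$. Diagonalize $\eta$ and put $\nu=z/|z|$. We have $\lambda\ge2/\delta$, $\lambda_1\approx\lambda$, $\lambda_2\approx1/\lambda$ and $\lambda_V=\lambda_1|\nu_1|^2+\lambda_2|\nu_2|^2$. The failure of (\ref{claim}) therefore gives
\begin{equation}\label{small}
|\nu_1|=o(1),\quad\frac{\lambda_2}{\lambda_V}=o(1),\quad\frac{|\nu_1|}{\lambda_V}\le\frac1{\sqrt{\lambda_1\lambda_V}}=o(1),\quad|z|\,|\partial_2y|=o(1).
\end{equation}
Since $|z|\partial_2\log\rho=q\bar\nu_2$, it follows from (\ref{grad}) that
\begin{equation}\label{two}
|z|\,|\partial_2\log\lambda|=\kappa q+o(1),\qquad|z|\,|\partial_2\log b|=(1-\kappa)q+o(1).
\end{equation}

We now compute these derivatives directly. Let $g_j=|z|\,\partial_2\eta_{j\bar j}/\lambda_j$. Both $g_1+g_2=|z|\partial_2F$ and $(\lambda_1g_1+\lambda_2g_2)/\lambda=|z|\partial_2\log\lambda$ are bounded. So $g_1$ and $g_2$ are bounded, and $|z|\partial_2\log\lambda=g_1+o(1)$. Differentiating $b=\eta_{k\bar j}z_k\bar z_j$ gives
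\[
|z|\,\partial_2\log b=\frac{\lambda_1|\nu_1|^2g_1+\lambda_2(|\nu_2|^2g_2+\bar\nu_2)
+|z|(\nu_2\bar\nu_1\,\partial_2\eta_{2\bar1}+\nu_1\bar\nu_2\,\partial_2\eta_{1\bar2})}{\lambda_V}.
\]
The bound $|z|^2R\lesssim1$ in (\ref{key}) shows that $|z|\partial_2\eta_{2\bar1}$ and $|z|\partial_2\eta_{1\bar2}$ are bounded. By (\ref{small}), the right side is also $g_1+o(1)$. Then (\ref{two}) forces $(1-2\kappa)q=o(1)$, which is false for small $\delta$. This proves (\ref{claim}).

Since $\theta\Phi'\le\kappa$, inequalities (\ref{key}) and (\ref{claim}) give $\theta\Phi'\lambda^2\lesssim1$. Also $e^y\gtrsim\lambda_2/\lambda\gtrsim\lambda^{-2}$. Hence $\lambda^{2-2\theta}\lesssim(\kappa\theta)^{-1}$. We have $1/(2-2\theta)\le\frac12+\theta$, and $(\kappa\theta)^{-\theta}\lesssim1$ by the choice of $\theta$. So $\lambda\lesssim(\kappa\theta)^{-1/2}$ at the maximum. This also holds if the maximum lies in $\{|z|\le\ve\}$ or on $\partial B_r$. Therefore
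\[
\lambda\rho^\kappa\lesssim\big(\kappa^{-1}\log\kappa^{-1}\big)^{1/2}\quad\text{on }B_r .
\]
Let $\ve\to0$, and then at a given point near the origin take $\kappa=1/L$.
\end{proof}

\section{Solutions Which Are Not Conic}\label{sect:ex}

Let $E$ be the zero section of $\mathcal O_{\mathbb P^1}(-d)$. Its complement is $(\mathbb C^2\setminus\{0\})/\mathbb Z_d$, where $\mathbb Z_d$ acts by scalars. We use the chart $s=z_1^d$, $w=z_2/z_1$ with $|w|<2$, and the one obtained by exchanging $z_1$ and $z_2$. In either chart $|s|\approx|z|^d$ and
\begin{equation}\label{euc}
dd^c|z|^2\approx|s|^{2/d-2}\sqrt{-1}\,ds\wedge d\bar s+|s|^{2/d}\sqrt{-1}\,dw\wedge d\bar w .
\end{equation}
Moreover $ds\wedge dw=d\cdot z_1^{d-2}\,dz_1\wedge dz_2$. So the smooth volume forms near $E$ are exactly those with Euclidean density
\begin{equation}\label{dens}
f=|z|^{2(d-2)}e^F,\qquad F\text{ smooth on }\mathcal O_{\mathbb P^1}(-d).
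\end{equation}
Such an $F$ lifts to a smooth function on the blow-up of $\mathbb C^2$, so this is (\ref{loc}) with $\gamma=d/2$.

Our examples are functions of $x_j=|z_j|^2$, for which
\[
\det(u_{i\bar j})=(x_1u_{x_1})_{x_1}(x_2u_{x_2})_{x_2}-x_1x_2u_{x_1x_2}^2 .
\]
Below, $\omega$ denotes any smooth K\"ahler metric near $E$.

\begin{prop}\label{ex3}
Let $d\ge3$. Near $0\in\mathbb C^2$ there is a smooth plurisubharmonic function $u(x_1,x_2)$ whose density has the form (\ref{dens}), such that $\omega+dd^cu$ has the behavior described in (iii$'$).
\end{prop}

\begin{proof}
For $u=x_2+v$, the equation $\det(u_{i\bar j})=|z|^{2(d-2)}$ is
\[
(x_1v_{x_1})_{x_1}=(x_1+x_2)^{d-2}-(x_1v_{x_1})_{x_1}(x_2v_{x_2})_{x_2}+x_1x_2v_{x_1x_2}^2 .
\]
We look for a formal solution $v=\sum_{k\ge d-1}v_k$, with $v_k$ homogeneous of degree $k$ in $x$. The operator on the left maps homogeneous polynomials of degree $k$ onto those of degree $k-1$. Since $d-1\ge2$, the part of degree $k-1$ on the right involves only the $v_j$ with $j<k$. So the $v_k$ can be found inductively. By Borel's lemma there is a smooth $v$ with this Taylor series. Then $\det(u_{i\bar j})=|z|^{2(d-2)}e^F$, where $F$ is torus invariant and vanishes to infinite order at $0$. Thus $F$ is smooth on $\mathcal O_{\mathbb P^1}(-d)$. Also
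\[
dd^cu=\sqrt{-1}\,dz_2\wedge d\bar z_2+O(|z|^{2d-4}),
\]
so $u$ is strictly plurisubharmonic on a punctured ball.

Let $p\in E$ correspond to the line $z_2=0$. Near any other point of $E$ we have $u_{s\bar s}\approx|s|^{2/d-2}$ and $u_{w\bar w}=O(|s|^{2/d})$, and so $\omega+dd^cu\approx\omega_{1/d}$. On $\{z_2=0\}$ the Hessian is diagonal, so $u_{1\bar1}\approx|z|^{2d-4}$. There $u_{s\bar s}\approx|s|^{-2/d}$, which is the cone of angle $2\pi(1-1/d)$.
\end{proof}

The second example is global. Compactify $\mathcal O_{\mathbb P^1}(-d)$ to $\mathbb F_d$ by adding a section $E_\infty$. Let $\alpha$ be a positive multiple of $[E_\infty]$; it is nef and big, and its only null curve is $E$. Let $\Omega_0$ be a smooth $U(2)$-invariant volume form. For $\ve>0$ let $\eta\in\alpha$ solve
\begin{equation}\label{pert}
\eta^2=c_\ve\,e^{\ve|z_2|^2/|z|^2}\,\Omega_0,
\end{equation}
where $c_\ve$ is the normalizing constant. Constants may now depend on $\ve$.

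\begin{prop}\label{ex2}
For every $d\ge2$ and $\ve>0$, the metric $\omega+\eta$ is not conic of angle $\pi$ along $E$. If $d=2$, then $\limsup_{s\to0}L^{-1/2}|s|\,\eta_{s\bar s}>0$ along the fiber $\{z_2=0\}$.
\end{prop}

\begin{proof}
Write $\eta=dd^cu$ with $u=a\log(1+|z|^{2d})+\psi$. The first term defines a smooth semipositive representative of $\alpha$ for a suitable $a>0$. The function $\psi$ is bounded and smooth on $\mathbb F_d\setminus E$, and it is torus invariant by uniqueness. By Theorem \ref{local}, $u$ is $C^1$ across the origin, and we normalize $u(0)=0$. Away from the origin, $u$ is a smooth function of $(x_1,x_2)$ up to the axes. Put
\[
a_j=u_{x_j},\qquad p_j=x_ja_j,\qquad m=p_1+p_2,\qquad\ell=\log|z|^2,\qquad D=\log\frac{a_1}{a_2}.
\]
Here $a_1$ is the average of $u_{1\bar1}(\cdot,x_2)$ over $[0,x_1]$, and similarly for $a_2$. So $a_j>0$, and $a_j\lesssim1$ near $0$ if $d\ge3$. The average of $|\log(\cdot+x_2)|$ over $[0,x_1]$ is at most $|\ell|+1$. So for $d=2$, Theorem \ref{local}(b) and Jensen's inequality give
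\begin{equation}\label{rough}
\lambda+\tau+a_j+a_j^{-1}\lesssim|\ell|^{2/3}\quad\text{near }0 .
\end{equation}
We keep the notation $\Delta,\lambda,\tau,b$ of Section \ref{sect:est} for the present $\eta$. Along a ray from the origin, $m$ and $b$ are the first and second derivatives of $u$ with respect to $\ell$. The density of $u$ satisfies
\[
\log f=k(|z|^2)+\ve x_2/|z|^2,\qquad k'(t)=(d-2)/t+O(t^{d-1}).
\]

\emph{Step 1: an equation for $D$.} On torus invariant functions define
\[
\cL h=\Delta h+h_{x_1}/a_1+h_{x_2}/a_2 .
\]
At a local minimum of $h$ in $\mathbb C^2\setminus\{0\}$ we have $\cL h\ge0$, also on the axes. Note that $\cL\ell>0$ and $\cL u=4$.

Off the axes let $t_j=\log x_j$, and let $M$ be the Hessian of $u$ in the variables $t$. Then $p_j=\partial_{t_j}u$, $\det M=x_1x_2f$ and $\Delta=M^{ij}\partial_{t_i}\partial_{t_j}$. Differentiating the equation gives $\Delta p_j=1+x_j(\log f)_{x_j}$. Since $\log a_j=\log p_j-t_j$,
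\[
\Delta\log a_j=\frac{1+x_j(\log f)_{x_j}}{p_j}-\frac{M_{jj}}{p_j^2}=\frac{(\log f)_{x_j}}{a_j}-\frac{(\log a_j)_{x_j}}{a_j}.
\]
Hence $\cL\log a_j=(\log f)_{x_j}/a_j+u_{x_1x_2}/(a_1a_2)$. Subtracting, we find on all of $\mathbb C^2\setminus\{0\}$
\begin{equation}\label{LD}
\cL D=k'(|z|^2)\Big(\frac1{a_1}-\frac1{a_2}\Big)-\ve G,\qquad
G=\frac1{|z|^4}\Big(\frac{x_2}{a_1}+\frac{x_1}{a_2}\Big)=\frac m{a_1a_2|z|^4}.
\end{equation}

\emph{Step 2: $D>0$.} The vector field $W=z_2\,\partial/\partial z_1-\bar z_1\,\partial/\partial\bar z_2$ lies in the complexification of $\mathfrak{su}(2)$. So $Wu=W\psi=\bar z_1z_2(a_1-a_2)$ is smooth on $\mathbb F_d\setminus E$, and differentiating the equation gives
\[
\Delta(Wu)=W\log f=-\ve\bar z_1z_2/|z|^2 .
\]
The function $\phi=|z_1z_2|(a_1-a_2)$ is continuous on $\mathbb F_d$, and vanishes on $E$ and on the two fibers $\{z_1z_2=0\}$. Elsewhere $\Delta\phi-|\partial\arg(\bar z_1z_2)|^2\phi<0$. So $\phi$ has no negative minimum, and $D\ge0$. A zero of $D$ would be a minimum at which $\cL D=-\ve G<0$. Hence $D>0$.

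\emph{Step 3: large $D$ forces growth of $u$.} We claim that for small $r$,
\begin{equation}\label{growth}
e^D\ge K\ge1\ \text{ on }\{0<x_1+x_2\le2r\}\quad\Longrightarrow\quad u(2r/K,0)^2\gtrsim r^d/K,
\end{equation}
with a constant independent of $r$ and $K$, where $u$ is written as a function of $x$. Indeed, $u$ is then nondecreasing in the direction $(1/K,-1)$. So $0\le u\le u(2r/K,0)$ on the polydisc $P=\{x_1\le r/K,\ x_2\le r\}$. The Chern-Levine-Nirenberg inequality, which is invariant under linear maps, gives $(\sup_Pu)^2\gtrsim\int_{\frac12P}f\gtrsim r^d/K$.

\emph{Step 4: the case $d\ge3$.} Suppose that $\omega+\eta$ is conic of angle $\pi$. Then $b\approx|z|^d$, and integrating along rays gives $m\approx u\approx|z|^d$. On a small punctured ball, $\cL D<0$ by (\ref{LD}) and Step 2. Applying the minimum principle to $D-\sigma\ell$ and letting $\sigma\downarrow0$, we see that $D$ has a positive lower bound there. Since $a_2|z|^2\le m$, equation (\ref{LD}) now gives $-\cL D\gtrsim1/u$.

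The function $h=\log\log(1/u)$ is convex in $u$ for small $u$, so $\cL h\ge-4/(u|\log u|)$. Thus $\cL(D-h-\sigma\ell)<0$ on a small punctured ball independent of $\sigma>0$, and $D-h-\sigma\ell\to+\infty$ at the origin. It follows that $D\ge h-C$, so $D\to\infty$ at the origin. By (\ref{growth}), $K^{-d}\gtrsim K^{-1}$ for arbitrarily large $K$, a contradiction.

\emph{Step 5: the case $d=2$.} We have $G\ge1/(a_1|z|^2)$ and $|\partial\ell|^2\le\tau/|z|^2$. By (\ref{rough}) and (\ref{LD}), on a small punctured ball,
\[
\cL D\le-\tfrac12\ve G,\qquad|\partial\ell|^2/\ell^2\le\tfrac14\ve G,\qquad|\ell|\ge2 .
\]
For $\sigma>0$, the function $D-\log|\ell|-\sigma\ell$ tends to $+\infty$ at the origin. Suppose that its minimum is at an interior point, and put $\delta=1/|\ell|-\sigma$ there. Then $0\le\cL D+\delta\cL\ell+|\partial\ell|^2/\ell^2$. Hence $0<\delta\le1/|\ell|$, and
\begin{equation}\label{atmin}
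|\ell|\,G\lesssim\cL\ell=\frac b{f|z|^4}+\frac1{|z|^2}\Big(\frac1{a_1}+\frac1{a_2}\Big)\le\frac b{f|z|^4}+2e^DG .
\end{equation}

We claim that $b\lesssim m/(a_1a_2)$ at this point. On the axes $b=fm/(a_1a_2)$. Off the axes, let $e=(1,1)$ and $v=(1/p_1,-1/p_2)$. The vanishing of the gradient in $t$ reads
\[
Mv=(1,-1)-\delta(x_1,x_2)/|z|^2 .
\]
So $e\cdot Mv=-\delta$ and $v\cdot Mv\ge m/(2p_1p_2)$. Since $b=e\cdot Me$, the Gram determinant of $e$ and $v$ gives
\[
b\,(v\cdot Mv)=\delta^2+x_1x_2f\,\frac{m^2}{(p_1p_2)^2}.
\]
Thus $b\le\delta^2m+2fm/(a_1a_2)$. As $\delta^2a_1a_2\lesssim1$ by (\ref{rough}), the claim follows.

The first term on the right of (\ref{atmin}) is therefore $O(G)$, so $e^D\gtrsim|\ell|$ at the minimum. Thus $D-\log|\ell|-\sigma\ell$ is bounded below independently of $\sigma$, and $e^D\gtrsim|\ell|$ near the origin. Taking $K\approx|\log r|$ in (\ref{growth}), we obtain
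\[
u(x_1,0)\gtrsim x_1|\log x_1|^{1/2}
\]
for small $x_1$. If $b=o(|z|^2|\ell|^{1/2})$ on $\{z_2=0\}$, two integrations in $\ell$ would contradict this. Since $b/|z|^2=4|s|\eta_{s\bar s}$ on this fiber, the proof is complete.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Grauert \cite{G}, a neighborhood $U$ of $E$ is biholomorphic to a disc bundle in $\mathcal O_{\mathbb P^1}(-d)$. We take $U$ disjoint from the rest of $Z$. Write $\eta=\alpha_0+dd^c\psi$ with $\alpha_0$ smooth. Since $\alpha\cdot E=0$, the form $\alpha_0$ is exact on $U$. As $H^1(U,\mathcal O)=0$, it has a smooth potential there. So $\eta=dd^cu$ on $U$, with $u-\psi$ smooth.

Shrink $U$ so that $u$ is smooth near $\partial U$. For large $K$, replacing $u$ by $\max(u,-K)$ on $U$ gives a closed positive current in $\alpha$ with bounded potential near $E$. Since $\eta$ has minimal singularities, $u$ is bounded. Its lift to a punctured ball in $\mathbb C^2$ extends plurisubharmonically across the origin. By (\ref{ma}) and (\ref{dens}), it satisfies (\ref{loc}) with $\gamma=d/2$. We have
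\[
(f/\lambda)\,dd^c|z|^2\le\eta\le\lambda\,dd^c|z|^2 .
\]
Theorem \ref{local} bounds $\lambda$ by a multiple of $|s|^{-1}$, $(L\log L)^{1/2}$ or $1$, according as $d=1$, $d=2$ or $d\ge3$. Since $f\approx|s|^{2-4/d}$ and $\zeta\chi_\infty=\omega+\eta$, statements (i), (ii) and (iii) follow from (\ref{euc}).

Now let $d\ge2$. Let $v$ be the potential constructed in Proposition \ref{ex2} if $d=2$, or in Proposition \ref{ex3} if $d\ge3$. We transplant $v$ to $X$. Choose $r$ so that $u$ and $v$ are smooth and strictly plurisubharmonic on $\overline B_{2r}\setminus\{0\}$. Let $\xi$ be a radial cut-off function supported in $B_{2r}$ and equal to $1$ near $\overline B_r$. For small $\delta>0$, the function $u_1=u+\delta\xi\log|z|^2$ is strictly plurisubharmonic away from the origin. For large $K$ we have $v-K<u_1-1$ near $\partial B_r$, whereas $v-K>u_1+1$ near $0$. Let $u'$ be a regularized maximum of $u_1$ and $v-K$ on $B_r$, and let $u'=u_1$ outside $B_r$.

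Then $u'$ is bounded and $\mathbb Z_d$-invariant, and is smooth and strictly plurisubharmonic away from $0$. It equals $v-K$ near $0$ and $u$ near $\partial B_{2r}$. Replacing $u$ by $u'$ gives a current $\eta'\in\alpha$ with minimal singularities. The form $\eta'^2$ on $X\setminus Z$ extends to a smooth volume form on $X$, of total mass $\alpha^2=[\omega]^2$. By Yau's theorem \cite{Y} it equals $\omega'^2$ for a K\"ahler metric $\omega'\in[\omega]$. By uniqueness in (\ref{ma}), the limit metric for $\omega'$ is $\zeta^{-1}(\omega'+\eta')$. Propositions \ref{ex2} and \ref{ex3} give (ii$'$) and (iii$'$).

For $d\ge3$, (iii$'$) shows that this metric is not conic along $E$, since $1/d\ne1-1/d$. For $d=2$, (ii) rules out every angle other than $\pi$, and (ii$'$) rules out $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
For the first statement, by Theorem \ref{main} it suffices to show that $\chi_\infty$ is never conic along $Z$ if two components meet. Suppose that it is, with angles $2\pi\beta_1$ and $2\pi\beta_2$ along these components. If both $\beta_j<1$, then $\eta=\zeta\chi_\infty-\omega\ge\omega$ near the crossing. If some $\beta_j=1$, then $\eta$ is bounded near a general point of that component, and $\eta\gtrsim\omega$ there by (\ref{ma}). In either case $\eta\ge\xi\omega$ as currents, for a continuous function $\xi\ge0$ which does not vanish identically on some component $E$ of $Z$.

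A current with minimal singularities in a nef and big class has zero Lelong numbers \cite{Bo}. So for each $\delta>0$, Demailly's regularization theorem \cite{De} gives a smooth form in $\alpha$ bounded below by $(\xi-\delta)\omega$. Hence $\alpha\cdot E\ge\int_E\xi\omega>0$, a contradiction.

On a del Pezzo surface every irreducible curve of negative self-intersection is a $(-1)$-curve. Those in $Z$ are disjoint, because their intersection matrix is negative definite. The second statement now follows from Theorem \ref{main}(i) and the convergence theorem of \cite{Liu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hirz}]
Here $Z$ is the negative section, so $\alpha$ is a positive multiple of $[E_\infty]$. Take $\Omega_0=\omega^2$, and let $\omega^{(\ve)}\in[\omega]$ be the K\"ahler metric whose volume form is the right side of (\ref{pert}). By the implicit function theorem, $\omega^{(\ve)}\to\omega$ smoothly as $\ve\to0$. Now apply Proposition \ref{ex2}.
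\end{proof}

\section{Further questions}

\begin{question}
Is $\chi_\infty$ conic of angle $\pi$ along an isolated smooth curve of positive genus and self-intersection $-1$? The mean field equation is still subcritical. However, the contraction is no longer an orbifold, and there is no flat metric with which to derive (\ref{AY}).
\end{question}

\begin{question}
In Theorem \ref{local}(a), do the rescalings of $dd^cu$ at the origin converge to a K\"ahler cone? The equation for the link need not have a unique solution, so the cone may depend on global data.
\end{question}

\begin{question}
Is the factor $\log L$ in Theorem \ref{main}(ii) necessary? For $d\ge3$, does the behavior in (iii$'$) occur for generic $\omega$, as the real case \cite{DS} suggests?
\end{question}

\end{document}
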